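\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{ex}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\hX}{\widehat X}
\newcommand{\II}{\mathrm{II}}
\newcommand{\map}{\dashrightarrow}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Identifiable varieties of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety $X$ of dimension $n$ in $\p^{h(n+1)-1}$ is $h$-identifiable if the
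general vector is, in only one way, a sum of $h$ vectors of the cone over $X$.
For $h=2$ this means that $X$ has one apparent double point. We prove a
structure theorem for $h$ large with respect to $n$, in every dimension and
with arbitrary singularities. Suppose that the join of the tangential variety
with $h-2$ copies of $X$ is a hypersurface, as expected. Then either $X$
projects onto a variety of smaller dimension whose span is almost as large as
possible, or $X$ is birationally fibred over $\p^1$ in Euler-symmetric
varieties of rank at most two.
\end{abstract}

\maketitle

\section*{Introduction}

An irreducible complex variety $X$ of dimension $n$ in $\p^{h(n+1)-1}$ is
{\it $h$-identifiable}, or {\it identifiable of rank $h$}, if the general vector
can be written in exactly one way as a sum of $h$ vectors of the affine cone
over $X$. Such a variety provides a {\it canonical form} for the general
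vector. The identifiable varieties of rank two are the varieties with one
apparent double point, or {\it OADP}-varieties. In higher rank the classical
examples are Sylvester's canonical form for binary forms of odd degree, the
diagonalization of a pencil of matrices, Hilbert's ternary quintic and
Sylvester's pentahedron. The first two belong to series in which $n$ is fixed
and $h$ grows without bound (see Example \ref{matrices}).

The problem of finding all identifiable varieties was studied by Bronowski
\cite{Br}. Ciliberto, Mella and Russo \cite{CMR} proved that the general
tangential projection of a smooth {\it OADP}-variety is birational, and they
classified the smooth {\it OADP}-threefolds. Ciliberto and Russo \cite{CR1}
extended the method to all $h$ and classified the smooth, linearly normal,
identifiable surfaces. For large $h$ these are scrolls or conic bundles. They
left the higher dimensions open. Since then singular {\it OADP}-varieties have
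been studied in \cite{CR2}, Veronese varieties have been settled in
\cite{Me,GM}, new Segre examples have been found in \cite{HOOS}, and
Bronowski's conjectural criterion has been disproved in \cite{MM}. We know of
no published structure theorem for arbitrary identifiable varieties with
$n\geq3$ and $h\geq 3$.

Such a theorem has to allow for a construction due to Verra. Starting from an
identifiable variety $Y$ and an arbitrary non-degenerate map $Y\map\p^{h-1}$,
it produces an identifiable variety of larger dimension which projects onto $Y$
(see Example \ref{verra}). The resulting varieties have unbounded degree, and
they may be smooth. They are recognized by the existence of a projection whose
image has dimension $m<n$ and spans a $\p^{h(m+1)-1}$, which is the largest
span possible. We call $X$ {\it stable} if all its projections of smaller
dimension miss this maximum by a margin depending only on $n$ (see Definition
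\ref{stable}).

Our main result, Theorem \ref{main}, describes the stable identifiable
varieties of large rank in every dimension. It assumes that the join of the
tangential variety of $X$ with $h-2$ copies of $X$ has the expected dimension.
The conclusion is that $X$ carries a pencil whose general member is the closure
of the image of a map
$$\C^{n-1}\ni y\longmapsto[1:y_1:\dots:y_{n-1}:Q_1(y):\dots:Q_k(y)],$$
where the $Q_i$ are quadratic forms. These are the Euler-symmetric varieties of
rank at most two of Fu and Hwang \cite{FH2}. So uniqueness of the canonical
form forces the members of the pencil to be quasi-homogeneous, although no
symmetry of $X$ is assumed. Neither smoothness nor linear normality is needed.
We also bound the degree of $X$ in terms of $n$ and $h$. When $X$ is smooth the
pencil is a fibration, and its general fibre belongs to the list of \cite{FH1}.
For threefolds it is a plane, a quadric, a cubic scroll or a Veronese surface
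(see Theorem \ref{smooth}).

The difficulty is that the base locus of a tangential projection is not under
control, so that the degree of $X$ cannot be computed from it. We never
determine this base locus. We first construct a rational function $t$ on $X$.
Then we attach to a vector $p=v_1+\dots+v_h$ the {\it characteristic
polynomial} $b(\lambda,p)$, whose roots in $\lambda$ are the $t(v_i)$. If the
hypersurfaces $b(\lambda,\cdot)=0$ are cones with moving vertex, then the
degree of $b$ along the vertices is bounded by its degree in $\lambda$. In the
remaining directions we find equations of bounded degree for $X$, by letting a
centre of projection approach a general point. The two facts together bound the
degree of the last tangential projections of $X$. In these projections
many members of the pencil are exceptional divisors, hence are parametrized by
quadrics, and the general member inherits this property.

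The theorem has limits. We do not compute its constants, and it says nothing in
small rank, in particular for $h=2$. We do not know whether the hypothesis on
the tangential join is needed for stable varieties. Nor do we determine which
fibrations in Euler-symmetric varieties are identifiable.

Section \ref{prelim} contains the definitions and \S\ref{examples} the
examples. The pencil is constructed in \S\ref{pencil}. In \S\ref{degree} we
bound the degree of the tangential projections, using three auxiliary results
whose proofs are deferred to \S\ref{auxiliary}. The structure theorem is proved
in \S\ref{structure} and applied to smooth varieties in \S\ref{manifolds}.

\section{Preliminaries}\label{prelim}

Let $n\geq2$, let $V$ be a complex vector space of dimension $h(n+1)$, and let
$X\subset\p(V)$ be an $h$-identifiable variety of dimension $n$, with affine
cone $\hX$. We use the same letter for a point of $X$ and for a vector over it.
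For a smooth point $x$, we denote by $T_x\subset V$ the tangent space to $\hX$,
and by $\II_x$ the second fundamental form, with values in $V/T_x$. By
Terracini's lemma,
\begin{equation}\label{direct}
V=T_{x_1}\oplus\dots\oplus T_{x_h}
\end{equation}
for general points $x_1,\dots,x_h$.

The letter $S$ always stands for a set of at most $h$ general points of $X$.
Its {\it level} is $h-|S|$. We write $S+y$ and $S-x$ for the sets obtained by
adding or removing a point, and we put
$$T_S=\sum_{x\in S}T_x,\qquad V_S=V/T_S,\qquad
\Lambda_S=T_S^\perp\subset V^*.$$
At level $r$ the space $V_S$ has dimension $r(n+1)$. The {\it tangential
projection} from $T_S$ is denoted by $\pi_S:X\map X_S\subset\p(V_S)$. We often
denote vectors and subspaces of $V$ and their images in $V_S$ by the same
symbols.

The next statement comes from \cite{CMR} and \cite[\S4]{CR1}. We include a
proof in the form we need.

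\begin{Proposition}\label{descend}
If $S$ has level $r\geq1$, the general vector of $V_S$ is the image of a sum of
$r$ vectors of $\hX$ in exactly one way. In particular $\pi_S$ is birational
onto $X_S$, and $X_S=\p^n$ at level $1$.
\end{Proposition}

\begin{proof}
Existence follows from \eqref{direct}. For $x\in S$ choose a holomorphic germ
$\gamma_x:(T_x,0)\to(\hX,x)$ whose differential is the identity. For
$v\in\hX^r$ and $w\in\prod_{x\in S}T_x$ set
$$a_\epsilon(v,w)=\sum_{i=1}^r v_i+
\epsilon^{-1}\sum_{x\in S}\bigl(\gamma_x(\epsilon w_x)-x\bigr).$$
This is holomorphic at $\epsilon=0$, with $a_0=\sum v_i+\sum w_x$. Suppose that
a general vector of $V_S$ has two different expressions $v,v'$. Then $a_0$
takes the same value $p$ at two points $(v,w)$ and $(v',w')$, and it is a local
isomorphism at both. For small $\epsilon\neq0$, every vector close to
$p+\epsilon^{-1}\sum_{x\in S}x$ therefore has two decompositions into $h$
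summands. They are different, because their $r$ summands of bounded size are
close to $v$ and to $v'$ respectively. This is a contradiction. The last
assertion follows from the case $r=1$.
\end{proof}

For $x\in S$ let $q_x:T_x/\langle x\rangle\to V_S$ be the quadratic map
$u\mapsto\II_x(u,u)$.

\begin{Definition}\label{tnd}
The variety $X$ is {\it tangentially non-defective} if the join of $\Tan(X)$
and $h-2$ copies of $X$ is a hypersurface.
\end{Definition}

The tangent space to the cone over $\Tan(X)$ at a general $u\in T_x$ is
$T_x+\II_x(u,T_x)$. By Terracini's lemma, the definition means that at level
$1$ the differential of $q_x$ is injective at a general point. Equivalently,
the {\it OADP}-variety $X_S$ of level $2$ has a tangential variety of dimension
$2n$. For smooth {\it OADP}-varieties the condition always holds, by
\cite{FuH}.

For a subspace $U\subset V^*$ let $\rho(U)$ be the dimension of the image of
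$\hX$ in $U^*$. It is the rank of $U\to T_y^*$ for $y$ general, and also the
transcendence degree of the subfield of $\C(\hX)$ generated by $U$. From
\eqref{direct} we get $\dim U\leq h\rho(U)$.

\begin{Definition}\label{stable}
The variety $X$ is {\it $c$-stable} if $\dim U<(h-c)\rho(U)$ for every nonzero
subspace $U\subset V^*$ with $\rho(U)\leq n$.
\end{Definition}

Thus $X$ fails to be $c$-stable exactly when it projects linearly onto a
variety of dimension $m<n$ whose span has dimension at least $(h-c)(m+1)-1$.

Let $Q$ be a space of quadratic forms on $\C^m$, with basis $Q_1,\dots,Q_k$. We
denote by $M(Q)\subset\p^{m+k}$ the closure of the set of points
$[1:y:Q_1(y):\dots:Q_k(y)]$, $y\in\C^m$. These are the {\it Euler-symmetric
varieties of rank at most two} (see \cite[\S3]{FH2}). The translations and
homotheties of $\C^m$ act on $M(Q)$ by projective transformations. Two general
points of $M(Q)$ lie on a line or a conic contained in it, and
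$\deg M(Q)\leq2^m$.

For a nonconstant form $\varphi$, let $\ess(\varphi)$ be its space of
{\it essential variables}. This is the annihilator of the vertex
$\{z:\partial_z\varphi=0\}$, and it is spanned by the derivatives of order
$\deg\varphi-1$. It contains the essential variables of every factor of
$\varphi$. If $\varphi$ is irreducible, it is spanned by the tangent
hyperplanes to $\{\varphi=0\}$.

Finally we fix two conventions. First, {\it bounded} means bounded by a
function of $n$ alone. We use freely the standard uniformity properties of
algebraic sets defined by equations of bounded degree in spaces of bounded
dimension. Their components, their singular loci, their images and the rank
strata of maps of bounded degree on them are again of this kind. Moreover a
subset of $\p^1$ which varies in a fixed constructible family has bounded
cardinality, or else its complement has. Second, we often use the following
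{\it symmetry argument}: if an object depends symmetrically on some general
points and is independent of one of them, then it is independent of all of
them.

\section{Examples of identifiable varieties}\label{examples}

\begin{ex}\label{matrices} ({\it Pencils of matrices}).
Let $A$ and $B$ be globally generated vector bundles on $\p^1$, of ranks
$\alpha$ and $\beta$, with $h^0(A)=h^0(B)=h$. Embed
$X=\p(A)\times_{\p^1}\p(B)$ by $V^*=H^0(A\otimes B\otimes\cO(1))$. Then
$n=\alpha+\beta-1$ and $\dim V=h(\alpha+\beta)=h(n+1)$.

Multiplication of sections gives a linear map
$V\to\C^2\otimes\C^h\otimes\C^h$, which sends $\hX$ injectively into the set of
tensors of rank one. A general sum of $h$ vectors of $\hX$ goes to a regular
pencil of $h\times h$ matrices with distinct eigenvalues. Such a pencil has
only one diagonal form, so $X$ is $h$-identifiable. A general vector of
$T_x+\langle x_3,\dots,x_h\rangle$ goes to a pencil with one Jordan block of
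size two and $h-2$ simple eigenvalues. Its block decomposition recovers
$x,x_3,\dots,x_h$, so $X$ is tangentially non-defective. The fibres of
$X\to\p^1$ are the Segre varieties $\p^{\alpha-1}\times\p^{\beta-1}$. For
$\beta=1$ one gets rational normal scrolls.

The same argument with symmetric matrices applies to $\p(A)$ embedded by
$H^0(\Sym^2A\otimes\cO(1))$, whose fibres are quadratic Veronese varieties.
Scrolls and Veronese fibrations occur among the examples of \cite{CR1}.
\end{ex}

\begin{ex} ({\it Stable varieties}).
In the symmetric case take $A=\cO(k)^n$. Then $X=\p^1\times\p^{n-1}$ is
embedded by the forms of bidegree $(2k+1,2)$ in $s_0,s_1$ and $y_1,\dots,y_n$,
and $h=n(k+1)$. Given $c$, we check that $X$ is $c$-stable for $k$ large.

Let $\rho(U)\leq n$. Since $\rho$ does not increase under specialization, we
may replace $U$ by a subspace fixed by a Borel subgroup of
$\mathrm{GL}_2\times\mathrm{GL}_n$. This is spanned by monomials. If $s_1$ does
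not occur in it, then $\dim U\leq\binom{n+1}2$. Otherwise let $y_1,\dots,y_m$
be the variables $y_i$ which occur. Then $U$ contains $s_0^{2k}s_1y_1^2$ and
$s_0^{2k+1}y_1y_i$ for $i\leq m$. Hence $m+1\leq\rho(U)\leq n$, and
$\dim U\leq(k+1)m(m+1)\leq\frac{n-1}n\,h\rho(U)$.
\end{ex}

\begin{ex}\label{verra} ({\it Verra varieties}; see \cite{CR2} for $h=2$).
Let $Y\subset\p(V_0)$ be $h$-identifiable of dimension $n-1$, and let
$g:Y\map\p^{h-1}$ have non-degenerate image. Let $X\subset\p(V_0\oplus\C^h)$ be
swept out by the lines $\langle y,g(y)\rangle$. The component in $V_0$ of a
general vector determines $h$ points $y_i\in Y$, and the $g(y_i)$ form a basis
of $\C^h$. So $X$ is $h$-identifiable. In the same way $X$ is tangentially
non-defective if $Y$ is. It is never stable, since it projects onto $Y$.

Let $n\geq3$ and $h\geq2n$. Take $Y$ as in Example \ref{matrices}, and let $g$
be the embedding given by $h$ general sections of $\cO_Y(m)$, with $m\geq3$.
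Then $X$ is smooth and its degree tends to infinity with $m$. The ruling is the
only irreducible curve of degree at most two through a general point. Hence $X$
is not swept out by divisors of the form $M(Q)$, and the stability hypothesis
cannot be dropped from Theorem \ref{main}.
\end{ex}

\section{Exceptional divisors of tangential projections}\label{pencil}

In this section $X$ is tangentially non-defective. Let $\tilde X\to X$ be a
desingularization and let $L$ be the pull-back of $\cO(1)$.

Let $S$ have level $1$. For $x\in S$, the projection $\pi_S$ maps the
exceptional divisor $E_x$ of the blow-up of $x$ onto the hypersurface
$D_x\subset\p^n$ parametrized by $q_x$. For $h=2$ this is the fundamental
hypersurface of \cite{CR2}. Since $\pi_S$ is birational, it is an isomorphism
at the general point of $E_x$, and the $D_x$ are distinct. By symmetry they
have the same degree $e$, and $e\leq2^{n-1}$. Let $f_x\in\Sym^e\Lambda_S$ be an
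equation of $D_x$. Let $R_S\in|K_{\tilde X}+(n+1)L|$ be the Jacobian divisor of
$\Lambda_S$.

\begin{Lemma}\label{jacobian}
The divisor $R_S$ has multiplicity $n+3$ at each $x\in S$. For $x',x''\in S$,
the divisor of $f_{x'}/f_{x''}$ on $\tilde X$ is supported on $R_S$.
\end{Lemma}

\begin{proof}
The system $\Lambda_S$ has multiplicity two at $x$. So the Jacobian of its
transform on the blow-up vanishes along $E_x$ to order
$\mathrm{mult}_xR_S+(n-1)-2(n+1)$. This order is zero, which gives the first
assertion. At the general point of a prime divisor of $\tilde X$ not contained
in $R_S$, the map $\pi_S$ is an isomorphism. The image of such a divisor is a
hypersurface different from all the $D_x$. This gives the second assertion.
\end{proof}

\begin{Lemma}\label{inpencil}
If $h\geq n+6$, the hypersurfaces $D_x$, $x\in S$, belong to a pencil.
\end{Lemma}

\begin{proof}
Fix $x\in S$. By Lemma \ref{jacobian}, at most $n+3$ components of $R_S$ pass
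through $x$. To each such component $G$ attach the function
$x'\mapsto\ord_G f_{x'}$ on $S-x$, where $f_{x'}$ is regarded as a section of
$eL$. Moving the points of $S-x$ along loops, we can permute them arbitrarily,
and this permutes the components $G$ compatibly. So the orbit of each of our
functions under the symmetric group has at most $n+3$ elements. A nonconstant
function on a set of $h-2$ elements has an orbit with at least $h-2>n+3$
elements. Hence all these functions are constant.

Let $x',x''\in S-x$ be distinct. By Lemma \ref{jacobian} and the above,
$f_{x'}/f_{x''}$ is a unit at $x$. It is therefore constant on $E_x$, hence on
$D_x$. So a linear combination of $f_{x'}$ and $f_{x''}$ is a nonzero multiple
of $f_x$.
\end{proof}

The bound is sharp. For Hilbert's quintic one has $n=2$ and $h=7$, and the
$D_x$ are the six conics through five out of six points. Next we show that, for
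larger $h$, the pencil does not move on $X$.

\begin{Proposition}\label{fixed}
Assume $h\geq\binom{2n+2}{n+1}+n+2$. There is a nonconstant rational function
$t$ on $X$, with irreducible general fibre, having the following property. For
$S$ of level $1$ one has $t=t_S\circ\pi_S$, where $t_S=\psi_S/\chi_S$ is a
quotient of forms of degree $e$, and $D_x=\{\psi_S=t(x)\chi_S\}$ for all
$x\in S$.
\end{Proposition}

\begin{proof}
Let $S$ have level $2$. The determinant of the evaluation of $\Lambda_S$ on
first order jets at two points $z,y$ is a section $\Theta(z,y)$ of a line
bundle on $\tilde X\times\tilde X$. For general $z$, the section
$\Theta(z,\cdot)$ defines $R_{S+z}$. By Laplace expansion,
$$\Theta(z,y)=\sum_{i=1}^m\alpha_i(z)\beta_i(y),\qquad
m\leq\binom{2n+2}{n+1},$$
and we may assume that the $\alpha_i$, as well as the $\beta_i$, are linearly
independent. Let $X'\to\tilde X$ be a log resolution of the linear system
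spanned by the $\beta_i$. On $X'$ this system is the sum of a fixed part and a
free system with basis $\beta_i'$. The union $B$ of the fixed part and the
exceptional divisors has simple normal crossings. Neither $X'$ nor $B$ depends
on $z$.

Put $\Theta'=\sum\alpha_i\beta'_i$, and let $R'_z\subset X'$ be the divisor of
$\Theta'(z,\cdot)$. At a general point $z$, no nonzero element of the
$m$-dimensional space spanned by the $\alpha_i$ vanishes to order $m$. For
every $y\in X'$ the section $\Theta'(\cdot,y)$ is such an element. Therefore
$\Theta'$ has multiplicity at most $m-1$ at every point of $\{z\}\times X'$.
Multiplicities are unchanged by restriction to a general fibre
\cite[Lemma 5.2.11]{La}. Hence $R'_z$ has multiplicity at most $m-1$
everywhere, and at most $m-1+n$ components of $B+R'_z$ pass through any point.

Transport to $X'$ the pencil given by Lemma \ref{inpencil} for $S+z$, and
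remove its fixed part. By Lemma \ref{jacobian}, the $h-2$ members which
correspond to the points of $S$ are supported on $B+R'_z$. No two of them have
a common component. Since $h-2>m-1+n$, the pencil has no base point. Its general
member is irreducible, because $D_x$ is irreducible. A free pencil with
irreducible general member is a complete linear system. As $X'$ is rational, it
carries only countably many of these. So the pencil does not depend on $z$.

By the symmetry argument, the corresponding subfield of $\C(X)$ is independent
of all the $h-1$ points. Let $t$ be a generator of this subfield. Since $t$ is
regular at the general point $x$, it has the constant value $t(x)$ on $E_x$.
This identifies $D_x$ in the pencil.
\end{proof}

From now on $F_\lambda$ denotes the fibre of $t$ over a general $\lambda\in\C$.
At level $1$ we set $\varphi_{S,\lambda}=\psi_S-\lambda\chi_S$. For a general
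$y\in\hX$, let $\theta_{S,y}\in\Lambda_S$ be the differential at $y$ of $t_S$,
regarded as a homogeneous function of degree $0$ on $V$. It defines the tangent
hyperplane at $y$ to $\{\varphi_{S,t(y)}=0\}$. Its kernel on $T_y$ is the
tangent space $T'_y$ to the cone over $F_{t(y)}$, which has dimension $n$.

\section{The degree of the tangential projections}\label{degree}

Throughout this section $X$ is tangentially non-defective and $c$-stable, where
first $c$ and then $h$ are taken large enough in terms of $n$. Our aim is the
following.

\begin{Theorem}\label{bounded}
There is a bounded level $r_0>\binom{n+1}2$ at which $X_S$ has bounded degree.
\end{Theorem}

The proof uses three auxiliary propositions. Each is stated where it is first
needed, and all are proved in \S\ref{auxiliary}.

Let $S$ have level $r\geq1$. For $\lambda\in\C$, let
$U_S^\lambda\subset\Lambda_S$ be the span of the spaces
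$\ess(\varphi_{S',\lambda})$, as $S'$ runs over the general sets of level $1$
containing $S$. This space is spanned by vectors which are polynomials of
degree at most one in $\lambda$. So its dimension is maximal for all but at
most $r(n+1)$ values of $\lambda$. We call $\lambda$ {\it regular} for $S$ if
the dimension is maximal, and we put
$$U_S=\sum_{\lambda\ \mathrm{regular}}U_S^\lambda,\qquad
A_S=\bigcap_{\lambda\ \mathrm{regular}}U_S^\lambda.$$
Any infinite set of regular values gives the same two spaces. If $t(x)$ failed
to be regular for one $x\in S$, by symmetry it would fail for all of them. As
the values $t(x)$ are distinct, we get
\begin{equation}\label{regular}
A_S\subset U_S^{t(x)}\quad\text{for all }x\in S,\text{ provided }|S|>r(n+1).
\end{equation}

The next lemma introduces the characteristic polynomial.

\begin{Lemma}\label{charpoly}
Let $S$ have level $r\geq1$. There is an irreducible polynomial $b(\lambda,p)$
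on $\C\times V_S$, homogeneous in $p$, such that:
\begin{itemize}
\item[i)] $b$ has degree $r$ in $\lambda$, and for a general
$p=v_1+\dots+v_r$ its roots are $t(v_1),\dots,t(v_r)$;
\item[ii)] for general $\lambda$, the form $b(\lambda,\cdot)$ is the equation
of the irreducible hypersurface
$J_{S,\lambda}=\overline{\widehat F_\lambda+\hX+\dots+\hX}\subset V_S$, with
$r-1$ copies of $\hX$, and its space of essential variables is $U_S^\lambda$;
\item[iii)] the degree of $b$ in the directions of $A_S^\perp\subset V_S$ is at
most $r\dim A_S^\perp$.
\end{itemize}
\end{Lemma}

\begin{proof}
The pairs $(t(v_1),\sum v_i)$ fill a dense subset of an irreducible
hypersurface of $\C\times V_S$. Let $b$ be its equation. By Proposition
\ref{descend}, this hypersurface is birational to $\hX\times\Sym^{r-1}\hX$ and
has degree $r$ over $V_S$. This gives i) and the first part of ii).

By Terracini's lemma, the tangent hyperplane to $J_{S,\lambda}$ at
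$y+v_2+\dots+v_r$, with $y\in\widehat F_\lambda$, is $\theta_{S',y}$. Here $S'$
is obtained by adding $v_2,\dots,v_r$ to $S$. When only $y$ varies, these
hyperplanes span $\ess(\varphi_{S',\lambda})$. This completes ii).

Thus $A_S^\perp$ is spanned by vectors $z(\lambda_0)$, where $z(\lambda)$ is a
polynomial in $\lambda$ with values in the vertex of $b(\lambda,\cdot)$. One has
$$b\bigl(\lambda,p+sz(\lambda_0)\bigr)=
b\bigl(\lambda,p+s(z(\lambda_0)-z(\lambda))\bigr).$$
On the right, the coefficient of $s^a$ is divisible by
$(\lambda-\lambda_0)^a$. On the left, it has degree at most $r$ in $\lambda$.
So it vanishes for $a>r$. Choosing a basis of $A_S^\perp$ among the vectors
$z(\lambda_0)$, we obtain iii).
\end{proof}

By a {\it system} we mean a choice of subspaces $B_S\subset\Lambda_S$, for $S$
of every positive level, which depend rationally on $S$ and satisfy
$B_{S+y}\subset B_S$. Both $(U_S)$ and $(A_S)$ are systems. Stability enters
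only through the next two statements.

\begin{Proposition}\label{systems}
Let $(B_S)$ be a system which is nonzero at level $r_1$, and put
$d=(r_1+n)(n+1)$. Assume $c\geq r_1+n$ and $h\geq3d+3$. Then there are a fixed
subspace $Z\subset V$, with $\dim Z\leq d$, and an integer $r$, with
$d<r\leq3d+1$, such that
$$B_S=\Lambda_S\cap Z^\perp\quad\text{and}\quad Z\cap T_S=0$$
at the levels $r$ and $r+1$.
\end{Proposition}

\begin{Proposition}\label{room}
Let $N_y\subsetneq T_y$ be subspaces depending rationally on $y\in X$, and let
$Z\subset V$ be a subspace. If $h>c\geq\dim Z+n^2$, then
$Z\cap(N_{x_1}+\dots+N_{x_h})=0$ for general points $x_1,\dots,x_h$.
\end{Proposition}

Given general vectors $v_1,\dots,v_h$ of $\hX$, we write
$\theta_i=\theta_{S_i,v_i}$, where $S_i$ consists of the points $v_j$ with
$j\neq i$. The form $\theta_i$ vanishes on $T_{v_j}$ for $j\neq i$, and it is
the differential at $p=\sum v_j$ of the algebraic function $p\mapsto t(v_i)$.
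By \eqref{direct},
\begin{equation}\label{kernel}
\ker\theta_1\cap\dots\cap\ker\theta_h=T'_{v_1}+\dots+T'_{v_h}.
\end{equation}

\begin{Lemma}\label{full}
There is a bounded $r_0>\binom{n+1}2$ such that $U_S=\Lambda_S$ at level
$r_0-1$.
\end{Lemma}

\begin{proof}
Apply Proposition \ref{systems} to $(U_S)$, with $r_1=1$. The resulting space
$Z$ is annihilated by $U_S$ at level $1$, hence by all the $\theta_i$. By
\eqref{kernel} and Proposition \ref{room}, we have $Z=0$. Take $r_0=r+1$.
\end{proof}

We now distinguish two cases, according to whether $A_S$ vanishes at level
$r_0$.

\begin{Lemma}\label{caseone}
If $A_S=0$ at level $r_0$, then $X_S$ has bounded degree at that level.
\end{Lemma}

\begin{proof}
By Lemma \ref{charpoly} iii), the polynomial $b$ has bounded degree. For
general $\lambda$, let $m\geq1$ be the multiplicity of $b(\lambda,\cdot)$ at a
general point $y$ of $\hX_S$. The derivatives of $b(\lambda,\cdot)$ of order
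$m-1$ vanish on $\hX_S$. Their differentials at $y$ span the essential
variables of the initial form of $b(\lambda,\cdot)$ at $y$.

The hypersurface $J_{S,\lambda}$ contains all the vectors $y'+\epsilon w$,
where $y'\in\hX$ and $w$ is the sum of a vector of $\widehat F_\lambda$ and of
$r_0-2$ vectors of $\hX$. So its tangent cone at $y$ contains the inverse image
of $J_{S+y,\lambda}$. By Lemma \ref{charpoly} ii), the span of our
differentials contains $U_{S+y}^\lambda$. Letting $\lambda$ vary, we obtain all
of $U_{S+y}=\Lambda_{S+y}$, which is the conormal space of $\hX_S$ at $y$. Hence
$\hX_S$ is a component of a set defined by equations of bounded degree.
\end{proof}

Suppose now that $A_S\neq0$ at level $r_0$. Apply Proposition \ref{systems} to
$(A_S)$ with $r_1=r_0$, and let $Z$ and $r$ be the resulting subspace and
integer. For the next two lemmas we fix $S$ of level $k=r+1$. Then $k$ is
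bounded, $k\geq\max\{r_0,n+2\}$ and $k-1\geq\dim Z$. Inside $V_S$ we have
\begin{equation}\label{perp}
A_S^\perp=Z,\qquad A_{S+y}^\perp=T_y\oplus Z\quad\text{for $y$ general}.
\end{equation}

\begin{Lemma}\label{cone}
The cone $Y=\overline{\hX_S+Z}\subset V_S$ has bounded degree.
\end{Lemma}

\begin{proof}
Let $\Gamma\subset V_S\times\C$ be defined by the equations
$\varphi_{S',\lambda}(p)=0$, for all general $S'\supset S$ of level $1$. These
have bounded degree, and $\Gamma$ contains the graph of $t$. Let $y\in\hX$ be
general, and let $(w,\mu)$ be a tangent vector to $\Gamma$ at $(y,t(y))$.
Differentiating the equations, we find
\begin{equation}\label{tangent}
\theta_{S',y}(w)=\mu
\end{equation}
for every $S'$ such that $t_{S'}$ is regular at $y$.

We let one point of $S'$ tend to $y$. Choose a general $S''\supset S$ of level
$2$, and an arc $\gamma(s)$ in $\hX$ with $\gamma(0)=y$ and general tangent
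vector $u$. Take $S'=S''+\gamma(s)$. The set $S''+y$ is general, so
$\psi_{S'}$ and $\chi_{S'}$ can be chosen holomorphic at $s=0$. By Taylor's
formula,
$$y\equiv\tfrac12s^2\bigl(\gamma''(0)+O(s)\bigr)\pmod{T_{\gamma(s)}}.$$
Since $t_{S'}$ is homogeneous of degree $0$, the form
$\frac12s^2\theta_{S',y}$ tends to the differential of $t_{S''+y}$ at the point
$q_y(u)$. This is a general point of $D_y=\{\varphi_{S''+y,t(y)}=0\}$, and the
limit is the tangent hyperplane to $D_y$ there. By \eqref{tangent} it vanishes
on $w$. Letting $u$ and $S''$ vary, we see that $U_{S+y}^{t(y)}$ annihilates
$w$. By \eqref{regular} and \eqref{perp}, it follows that $w\in T_y+Z$.

Partition $\Gamma$ into smooth irreducible strata of bounded degree, on each of
which the projection to $V_S/Z$ has constant rank. One stratum contains a dense
open subset of the graph of $t$. We have just shown that the rank on this
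stratum is at most $n+1$. The image of $\hX_S$ in $V_S/Z$ has dimension $n+1$,
so its closure is the closure of the image of the stratum. It therefore has
bounded degree, and $Y$ is its inverse image.
\end{proof}

If $Z=0$, this already bounds the degree of $X_S$. Otherwise we move a general
vector in a direction of $Z$ and follow its summands.

\begin{Lemma}\label{curves}
Let $0\neq z\in Z$ and let $p=v_1+\dots+v_k\in V_S$ be general. For small $s$
write $p+sz=\sum v_i(s)$, with $v_i(s)\in\hX_S$ and $v_i(0)=v_i$.
\begin{itemize}
\item[i)] The arc $v_1(s)$ lies on an algebraic curve of bounded degree.
\item[ii)] As $v_2,\dots,v_k$ vary, the vectors $v_1'(0)$ span
$T_{v_1}/\langle v_1\rangle$.
\end{itemize}
\end{Lemma}

\begin{proof}
Complete $v_1,\dots,v_k$ to $v_1,\dots,v_h$ with the points of $S$. By
\eqref{kernel} and Proposition \ref{room}, the forms $\theta_1,\dots,\theta_h$
span $Z^*$. By symmetry, any $\dim Z$ of them do so.

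Consider the following equations in $s$, $\lambda_1,\dots,\lambda_k$ and
$w_1,\dots,w_k\in Y$, where $db$ is the differential of $b$ in the vector
variable:
$$b(\lambda_j,p+sz)=0,\qquad db(\lambda_j,p+sz)(w_i)=0\quad(i\neq j),\qquad
\sum w_i=p+sz.$$
They have bounded degree, by Lemma \ref{charpoly} iii), \eqref{perp} and Lemma
\ref{cone}. A solution is $\lambda_i=t(v_i(s))$, $w_i=v_i(s)$, because
$db(t(v_j),p)$ is a nonzero multiple of $\theta_j$.

We claim that for fixed $s$ this solution is isolated. It is enough to check
that it has no first order deformation at $s=0$. The $\lambda_j$ are simple
roots, so they do not move. A tangent vector to $Y$ at $v_i$ has the form
$u_i+z_i$, with $u_i\in T_{v_i}$ and $z_i\in Z$. The second group of equations
gives $\theta_j(z_i)=0$ for $k-1\geq\dim Z$ indices $j$, so $z_i=0$. The last
equation then gives $\sum u_i=0$, so all the $u_i$ vanish. This proves the
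claim. Hence the solution lies on a one-dimensional component of a set defined
by equations of bounded degree, and i) follows.

For ii), note that $v_1'(0)$ is the component of $z$ in $T_{v_1}$ with respect
to \eqref{direct}. Given a set $S'$ of any positive level and a general point
$y$, let $N_y(S')\subset T_y$ be spanned by $y$ and by the components of $z$ in
$T_y$, for all general completions of $S'+y$ to $h$ points. These spaces
increase with the level of $S'$. So they agree at two consecutive levels not
exceeding $n+2$. By the symmetry argument, from there on $N_y(S')$ is a space
$N_y$ which does not depend on $S'$. By construction
$z\in N_{v_1}+\dots+N_{v_h}$, and Proposition \ref{room} forces $N_y=T_y$.
Since $k\geq n+2$, this proves ii).
\end{proof}

To pass from these curves to the degree of the variety we use the following.

\begin{Proposition}\label{chains}
Let $W\subset\p^N$ be an irreducible variety of dimension $n$. Suppose that
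through its general point $y$ there pass $n$ irreducible curves of degree at
most $\delta$, varying algebraically with $y$. Suppose that each of them has a
smooth branch at $y$, and that these branches have independent tangent
directions. Then $\deg W\leq(n\delta)^n$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $r_0$ be as in Lemma \ref{full}. If $A_S=0$ at level $r_0$, apply Lemma
\ref{caseone}. Otherwise $X_S$ has bounded degree at level $k$. This follows
from Lemma \ref{cone} if $Z=0$. If $Z\neq0$, it follows from Proposition
\ref{chains}, applied to the curves given by Lemma \ref{curves} for $n$ general
choices of $v_2,\dots,v_k$. The variety of level $r_0\leq k$ is a birational
linear projection of the one of level $k$, so its degree is bounded as well.
\end{proof}

\section{Three auxiliary results}\label{auxiliary}

The first two proofs rest on the remark that a sequence of dimensions attached
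to general points can stop changing only in the presence of a fixed subspace.
For secant varieties this idea is due to \AA dlandsvik \cite{Ad}. See also the
stationarity lemma of \cite{BC}.

\begin{proof}[Proof of Proposition \ref{systems}]
Let $\rho_j$ be the value of $\rho(B_S)$ at level $j$. It is non-decreasing in
$j$, and $\rho_{r_1}\geq1$. We first show that $\rho_{r_1+n}=n+1$.

If not, then $\rho_j=\rho_{j+1}=\rho\leq n$ for some $j$ with
$r_1\leq j<r_1+n$. Let $K_S$ be the algebraic closure in $\C(\hX)$ of the field
generated by $B_S$. For $S$ of level $j$ and $x\in S$ one has $K_S=K_{S-x}$. By
the symmetry argument, $K_S$ is a fixed field $K$. For $S$ of level at least
$j$, let $B'_S$ be the span of the $B_{S'}$ with $S'\supset S$ of level $j$.
Then $B'_S\subset K$, so $\rho(B'_S)=\rho$. Since
$B'_{S+y}\subset B'_S\cap T_y^\perp$, the dimension of $B'_S$ grows by at least
$\rho$ at each level. Hence
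$\dim B'_\emptyset\geq(h-j)\rho\geq(h-c)\rho$, against stability.

Let $\delta_j$ be the codimension of $B_S$ in $\Lambda_S$ at level $j$. For
$j\geq r_1+n$ the map $B_S\to T_y^*$ is surjective for general $y$, and its
kernel contains $B_{S+y}$. So in this range $\delta_j$ is non-increasing and at
most $d$. Therefore $\delta_r=\delta_{r+1}=\delta_{r+2}$ for some $r$ with
$d<r\leq3d+1$.

Let $S$ have level $r$ and let $x,x'\in S$ be distinct. Counting dimensions, we
find
$$B_{S-x}/B_S\simeq T_x^*,\qquad B_{S-x-x'}=B_{S-x}+B_{S-x'}.$$
Put $\bar B=\sum_{x\in S}B_{S-x}$. By the first relation, $\bar B$ maps onto
$T_S^*$ with kernel $B_S$. In particular it has codimension $\delta_r$ in
$V^*$. By the second, $\bar B=\sum_{x'\neq x}B_{S-x-x'}$ does not depend on
$x$. So it does not depend on $S$. The space $Z=\bar B^\perp$ has the required
properties at level $r$. At level $r+1$ the inclusion
$B_{S-x}\subset\Lambda_{S-x}\cap\bar B$ is an equality, because both sides have
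the same dimension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{room}]
Let $\nu\leq n$ be the dimension of $N_y$. For general points
$y,x_1,x_2,\dots$ put
$$P_l=Z+N_{x_1}+\dots+N_{x_l},\qquad a_l=\dim(N_y\cap P_{l-1}).$$
The sequence $a_l$ is non-decreasing and bounded by $\nu$. Suppose that the
assertion fails. Then $a_h\geq1$, and so $a_l=a_{l+1}=a\geq1$ for some $l$ with
$h\leq l<h+n$. The space $N_y\cap P_l=N_y\cap P_{l-1}$ does not depend on
$x_l$, so it depends on none of the $x_i$. Let $V_0$ be the span of $Z$ and of
all these spaces, as $y$ varies. Then $V_0\subset P_l$, and
$\dim(N_y\cap V_0)=a$.

Add $N_{x_1},N_{x_2},\dots$ to $V_0$ one at a time. The increments of the
dimension do not increase, and both the first and the $(l+1)$-th are equal to
$\nu-a$. Hence
$$\dim V_0=\dim P_l-l(\nu-a)\leq\dim Z+la.$$
The space $U=V_0^\perp$ thus satisfies $\rho(U)\leq n+1-a\leq n$ and
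$$\dim U\geq h(n+1-a)-\dim Z-n^2\geq(h-c)(n+1-a)>0.$$
This contradicts stability.
\end{proof}

The last proof uses the differentiation argument of \cite{EKL}, in the manner
of \cite{HK}. We need it in the following form \cite[Proposition 5.2.13]{La}.
Let $W$ and $T$ be smooth and irreducible, with $T$ affine, and let $H$ be a
line bundle on $W$. Let $Z_1\subset Z_2\subset W\times T$ be irreducible, with
$Z_2$ dominating $W$. If a divisor in $|\mathrm{pr}_1^*H|$ has multiplicity
$m_i$ along $Z_i$, then some divisor in $|\mathrm{pr}_1^*H|$ has multiplicity
at least $m_1-m_2$ along $Z_1$ and does not contain $Z_2$.

\begin{proof}[Proof of Proposition \ref{chains}]
We work on a desingularization of $W$. Fix $m\geq1$, and let $M_0$ be the
largest multiplicity of a nonzero section of $\cO(m)$ at a general point $y_0$.
Choose such a section $\sigma$, depending algebraically on $y_0$. For
$a=1,\dots,n$, let $y_a$ be a general point of the $a$-th curve through
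$y_{a-1}$, and let $M_a$ be the multiplicity of $\sigma$ at $y_a$.

Apply the statement recalled above, with $T$ an open subset of the space of
chains $(y_0,\dots,y_{a-1})$. Take for $Z_1$ the graph of $y_{a-1}$, and for
$Z_2$ the family of the $a$-th curves through it. We get a section of $\cO(m)$
which has multiplicity at least $M_{a-1}-M_a$ at $y_{a-1}$ and does not vanish
on the curve. Hence $M_{a-1}-M_a\leq m\delta$.

For fixed $y_0$ the point $y_n$ sweeps out a dense subset of $W$, because the
tangent directions are independent. So $M_n=0$ and $M_0\leq nm\delta$. It
follows that $h^0(\cO(m))\leq\binom{nm\delta+n}n$. The assertion follows by
letting $m$ tend to infinity.
\end{proof}

\section{Structure of identifiable varieties of large rank}\label{structure}

We can now prove the main result.

\begin{Theorem}\label{main}
For every $n\geq2$ there are constants $c$, $h_0$ and $C$ with the following
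property. Let $X\subset\p^{h(n+1)-1}$ be an irreducible, $h$-identifiable,
tangentially non-defective variety of dimension $n$, with $h\geq h_0$. Then:
\begin{itemize}
\item[i)] either $X$ is not $c$-stable, that is, it projects linearly onto a
variety of dimension $m<n$ whose span has dimension at least $(h-c)(m+1)-1$,
\item[ii)] or there is a dominant rational map $t:X\map\p^1$ whose general
fibre is, in its linear span, an Euler-symmetric variety of rank at most two,
and moreover $\deg X\leq Ch^n$.
\end{itemize}
\end{Theorem}

\begin{proof}
Assume that $X$ is $c$-stable. Let $t$ be given by Proposition \ref{fixed}, and
let $S$ have the level $r_0$ of Theorem \ref{bounded}. On $X_S$ the function
$t$ is a quotient of forms of degree $e\leq2^{n-1}$. So its graph
$G\subset\p(V_S)\times\p^1$ belongs to a bounded family. Consequently all the
fibres $G_\lambda$, with a bounded number of exceptions, satisfy the following:
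\begin{itemize}
\item[a)] $G_\lambda$ is irreducible;
\item[b)] its span has the same dimension as the span of the general fibre;
\item[c)] it is projectively equivalent to some $M(Q)$ if and only if the
general fibre is.
\end{itemize}
Indeed each of the properties involved is constructible in families. The set
$S$ has $h-r_0$ points, with distinct values of $t$. So for large $h$ there is
an $x\in S$ such that $G_{t(x)}$ satisfies a), b) and c).

The fibre $G_{t(x)}$ contains the image of $E_x$, which is parametrized by
$q_x$. This image has dimension $n-1$, since it projects onto the hypersurface
$D_x$ of level $1$. By a) it is the whole fibre. In other words, $G_{t(x)}$ is
the image of $\p^{n-1}=\p(T_x/\langle x\rangle)$ under the space $\tilde Q$ of
quadratic forms $\ell\circ\II_x$, with $\ell\in\Lambda_S$.

Let $W\subset V$ be the span of a general fibre $F$ of $t$. By b), the image of
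$W$ in $V_S$ has dimension $\dim\tilde Q\leq\binom{n+1}2<r_0$. The dimension of
the image of $W$ in $V_{S'}$ is a non-decreasing function of the level of $S'$.
So it takes the same value at two consecutive levels $j$ and $j+1\leq r_0$. By
the symmetry argument, $W\cap T_{S'}$ is independent of $S'$ at these levels.
By \eqref{direct}, no nonzero vector lies in all the spaces $T_{S'}$ of a given
positive level. Hence $W\cap T_S=0$. It follows that $F$ is projectively
equivalent to the general fibre of $G$, and that $\dim\tilde Q=\dim W$.

Take coordinates $y_0,\dots,y_{n-1}$ on $T_x/\langle x\rangle$ with $y_0=dt$.
The restriction of $\ell\circ\II_x$ to $\{y_0=0\}$ depends only on the
restriction of $\ell$ to the span of $F_{t(x)}$, which is a general fibre of
$t$. That restriction vanishes on the $n$-dimensional space $T'_x$. So the
restriction $Q$ of $\tilde Q$ to $\{y_0=0\}$ has dimension at most
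$\dim W-n=\dim\tilde Q-n$. The kernel of $\tilde Q\to Q$ therefore contains all
the $n$ forms $y_0y_i$, and
$$\tilde Q=\langle y_0^2,y_0y_1,\dots,y_0y_{n-1}\rangle\oplus Q.$$
This says that $G_{t(x)}=M(Q)$. By c), the fibre $F$ is Euler-symmetric of rank
at most two.

Finally let $S$ have level $1$ and fix a nonzero $\ell_0\in\Lambda_S$. For
$x\in S$, the variety $X_{S-x}$ has bounded degree by Theorem \ref{bounded},
and it projects birationally onto $X_S=\p^n$. So the functions $\ell/\ell_0$,
with $\ell\in\Lambda_{S-x}$, are rational functions on $\p^n$ with a common
denominator of bounded degree. The $h-1$ spaces $\Lambda_{S-x}$ span $V^*$.
Hence $X$ is parametrized by forms on $\p^n$ whose degree is at most a bounded
multiple of $h$. The bound on $\deg X$ follows.
\end{proof}

\begin{Corollary}
For fixed $n$ and $h\geq h_0$, the $c$-stable, tangentially non-defective,
$h$-identifiable varieties of dimension $n$ form a bounded family. Each of them
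is covered by lines or conics.
\end{Corollary}

\begin{remark}
For $n=2$ the fibres in Theorem \ref{main} ii) are lines or conics, as in the
classification of \cite{CR1}. For $n=3$ there are six spaces of binary
quadratic forms up to equivalence, namely $0$, $\langle y_1y_2\rangle$,
$\langle y_1^2\rangle$, $\langle y_1^2,y_1y_2\rangle$,
$\langle y_1^2,y_2^2\rangle$ and the whole space. They give, in this order, the
plane, the smooth quadric, the quadric cone, the smooth cubic scroll, a quartic
surface in $\p^4$ with a double line, and the Veronese surface in $\p^5$.
\end{remark}

\section{Smooth identifiable varieties}\label{manifolds}

For smooth varieties the pencil is a fibration, and the possible fibres are
known.

\begin{Theorem}\label{smooth}
Let $X\subset\p^{h(n+1)-1}$ be a smooth, $h$-identifiable, tangentially
non-defective, $c$-stable variety of dimension $n$, with $c$ as in Theorem
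\ref{main} and $h$ large in terms of $n$. Then there is a morphism $X\to\p^1$
whose general fibre is a linear space or a smooth Euler-symmetric variety of
rank two. In particular the Picard number of $X$ is at least two. If $n=3$, the
general fibre is a plane, a smooth quadric, a smooth cubic scroll or a Veronese
surface.
\end{Theorem}

\begin{proof}
Let $F$ be a general fibre of the map $t$ of Theorem \ref{main}, and let $H$ be
a hyperplane section. If the pencil had a base point, then
$F^2\cdot H^{n-2}\geq1$. The Hodge index theorem would give
$$\deg X\leq(H^n)(F^2\cdot H^{n-2})\leq(F\cdot H^{n-1})^2\leq4^{n-1}.$$
This is impossible for large $h$, because the degree of $X$ exceeds its
codimension. So $t$ is a morphism and $F$ is smooth. The list for $n=3$ follows
from the last remark.
\end{proof}

The smooth Euler-symmetric varieties of rank two are the smooth quadratically
symmetric varieties, which are classified in \cite[Theorem 7.8]{FH1}. Thus the
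possible fibres are known in every dimension. Linear spaces, Segre varieties
with two factors and quadratic Veronese varieties all occur as fibres of
identifiable varieties of arbitrarily large rank, by Example \ref{matrices}.

\end{document}
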